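\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\tn}{\mathrm{t}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\II}{\mathbb{I}}

\begin{document}
\title[$\tau$-functions for random matrix products]{A $\tau$-function
system linking the hard edge gap probabilities of real, complex and
quaternion matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For one Wishart matrix, the hard edge gap probabilities of all three symmetry
classes are built from two $\tau$-functions, which Desrosiers and Forrester
identified as Fredholm determinants. We extend this structure to products of $M$
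Gaussian matrices, both at finite even size and at the hard edge. Divided by the
square root of the complex $\tau$-function, the real and quaternion generating
functions are components of solutions of one explicit linear system, which splits
into two blocks of size $2^M$. We solve the system by Pfaffians and obtain a
bilinear formula for the $\tau$-function. The case $M=1$ returns the known
determinants. For generic parameters the order $2^M$ is minimal, and when $M\ge2$
the real gap probability has no evaluation by a quadrature of the known kind.
\end{abstract}
\maketitle

\section{Introduction}

Gaussian sample covariance matrices were introduced by Wishart in 1928. Their
eigenvalues are positive, and the smallest ones have a scaling limit known as the
hard edge. The same notion applies to the squared singular values of a product of
Gaussian matrices, and we set up the notation in that generality.

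Let $N$ be even and let $\nu_1,\dots,\nu_M>-1$. For $\beta=1,2,4$ put
$(d,h)=(1,2),(1,1),(2,1)$ respectively, and $n=N/d$. Let $G_1,\dots,G_M$ be
independent $n\times n$ real, complex or quaternion matrices, where $G_k$ has density
proportional to
\[
\det(G^\dagger G)^{\nu_k/h}\,e^{-\Tr G^\dagger G/h}.
\]
Here $\det$ and $\Tr$ are the product and sum of the $n$ eigenvalues. Products of
rectangular Gaussian matrices correspond to $\nu_k\in d\,\mathbb Z_{\ge0}$. Let
$p_k(s)$ be the probability that $Y=(G_M\cdots G_1)^\dagger G_M\cdots G_1$ has exactly
$k$ eigenvalues in $(0,s/N)$. For $0\le\xi\le1$ set
\[
E_\beta(s;\xi)=\sum_k(1-\xi)^kp_k(s),\qquad \bar\xi=2\xi-\xi^2 .
\]
We write $N=\infty$ for the hard edge limit, taken through even $N$.

Suppose that $M=1$, $\nu_1=a$ and $N=\infty$. Let $V$ be the integral operator on
$(0,1)$ with kernel $\sqrt sJ_a(2\sqrt{sxy})$. Extending the soft edge result of Ferrari
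and Spohn \cite{FS}, Desrosiers and Forrester \cite{DF} proved that two Painlev\'e V
$\tau$-functions are Fredholm determinants,
\begin{equation}\label{old1}
\tau^\pm(s;\xi):=\sqrt{E_2(s;\xi)}\,
\exp\Big(\mp\frac14\int_0^{4s}\frac{\tilde q(t;a;\xi)}{\sqrt t}\,dt\Big)
=\det(\II\mp\sqrt\xi\,V),
\end{equation}
where $\tilde q$ is the Tracy--Widom hard edge transcendent. Moreover \cite{DF,Fo}
\begin{equation}\label{old2}
E_1(s;1)=\tau^+(s;1),\qquad E_2=\tau^+\tau^-,\qquad E_4=\tfrac12(\tau^++\tau^-),
\end{equation}
and \cite{Fo} gives $E_1(s;\xi)$ for all $\xi$. This structure has since been explained
for general Hankel composition operators \cite{Bo,BJ}, and factorizations
$\tau=\tau^+\tau^-$ have been derived for Painlev\'e $\tau$-functions from blowup
relations \cite{BS}.

For $M\ge2$ the complex case is well understood. The function $E_2$ is a Fredholm
determinant with a Meijer $G$-kernel \cite{KZ}, and it is the $\tau$-function of an
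isomonodromic Hamiltonian system \cite{St,MF}. For real and quaternion products there
are joint densities in special truncated cases \cite{AS}, and soft edge universality is
known in the real case \cite{GOE}. We know of no earlier relation between $E_1$ or
$E_4$ and the $\tau$-function when $M\ge2$.

Our aim is to give the counterpart of \eqref{old1} and \eqref{old2} for every $M$.
The two exponentials in \eqref{old1} are replaced by the solutions of the linear
system \eqref{lin}, whose coefficients are the transcendents of the complex product.
We construct a basis of solutions from Pfaffians, indexed by the subsets $I$ of
$\{0,\dots,M\}$. Their suitably normalized first and last components
$\tau_I^\flat,\tau_I^\sharp$ satisfy
\begin{equation}\label{main}
\begin{gathered}
E_1(s;\xi)=\tau^\flat_\emptyset,\qquad E_4(s;\bar\xi)=\tau^\sharp_{\{0,\dots,M\}},\\
E_2(s;\bar\xi)=\sum_{|I|\ \rm even}(-1)^{|I|/2}\sgn(I,I^c)\,\tau_I^\flat\,\tau^\sharp_{I^c},
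\end{gathered}
\end{equation}
where $\sgn$ is the sign of the shuffle. This is the main result. It is proved for
finite $N$ in Proposition \ref{P1} and at the hard edge in Proposition \ref{P2}.
Corollary \ref{C1} recovers the determinants of \cite{DF} from the case $M=1$.
Proposition \ref{P3} shows that the result cannot in general be simplified. We do not
treat the soft edge or other values of $\beta$.

\section{Pfaffian expressions}

We begin with the finite $N$ formulas on which the argument rests. They come from a
dual eigenvalue integral. Such integrals were obtained for correlated Wishart matrices
by Fourier transforming a matrix step function \cite{WKG}. We use the spherical
transform instead, as was done for complex products in \cite{KK}.

Fix $0<\delta<\min(1,\nu_1+1,\dots,\nu_M+1)$. Let $L$ and $R$ be the upward lines
$\operatorname{Re}z=-\delta$ and $\operatorname{Re}z=N-1+\delta$. Contour integrals are
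taken against $dz/2\pi i$. We write $\tn(z)=\tan(\pi z/2)$, and $\Delta$ for the
Vandermonde product.

For $Y>0$ let $r_j(Y)$ be the ratio of its leading principal minors of orders $j$ and
$j-1$. The spherical function is the Haar average
\[
\phi_z(Y)=\int\prod_{j=1}^n r_j(kYk^\dagger)^{(z_j-d(n-j))/h}\,dk .
\]
It is symmetric in $z$, and
$\int\phi_z(gkYk^\dagger g^\dagger)\,dk=\phi_z(gg^\dagger)\phi_z(Y)$
\cite[Ch.~XIV]{FK}. For one factor the $r_j$ are independent gamma variables, so for
the product
\begin{equation}\label{sph}
\mathbb E\,\phi_z(Y)=\prod_{j=1}^n\frac{\omega_\beta(z_j)}{\omega_\beta(d(j-1))},\qquad
\omega_\beta(z)=\prod_{k=1}^Mh^{z/h}\,\Gamma\Big(\frac{z+\nu_k+d}h\Big).
\end{equation}
With $A_j(z)=\prod_{l\ne j}(1+d/(z_j-z_l))$, the Pieri rule \cite{Di,FW} reads
$\Tr(Y^{-1})\phi_z=\sum_jA_j(-z)\phi_{z-h\mathbf e_j}$. Its commutator with the
Laplace--Beltrami operator is
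\begin{equation}\label{pieri}
\sum_i\frac{\partial\phi_z}{\partial Y_{ii}}=\frac1h\sum_jz_jA_j(-z)\,\phi_{z-h\mathbf e_j}.
\end{equation}

Put $\gamma=1+(N-d)/h$, so that $n\gamma=n+\beta\binom n2$ is the dimension of the
space of Hermitian matrices. Let $a(z)=\Gamma(-z/h)/\Gamma(\gamma-z/h)$ and
$b(z)=a(N-d-z)$, and define
\[
\mathcal J_k(F)=\int_{L^k\times R^{n-k}}F(z)\,\mu(z)\prod_{j\le k}a(z_j)\prod_{j>k}b(z_j).
\]
For $\beta=2$ we take $\mu=\Delta^2$, and for $\beta=4$ we take
$\mu=\Delta^2\prod_{i<j}((z_j-z_i)^2-1)$. For $\beta=1$ we take
$\mu=\Delta\prod\tn(z_j-z_i)$, the product being over pairs $i<j$ on the same contour.
We call the variables on one contour a group.

\begin{lemma}\label{L1}
One has $\mathcal J_k(\mathbb E\,\phi_z(NY/s))=C_k\,p_k(s)$, where $C_k$ depends only on
$\beta$, $N$ and $k$.
\end{lemma}

\begin{proof}
Let $\varphi$ be smooth with compact support in the cone $Y>0$, and put
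$\hat\varphi(z)=\int\varphi\,\phi_z\,dY$. We may take $\varphi$ to be conjugation
invariant. Then $\hat\varphi$ is a Fourier--Laplace transform in the coordinates
$\log r_j$, so it is entire and rapidly decreasing in vertical strips. We first show that
the distribution $J(\varphi)=\mathcal J_k(\hat\varphi)$ is a multiple of the indicator of
the matrices with exactly $k$ eigenvalues below $1$.

(i) \emph{$J$ is invariant under dilations about $\II$.} By \eqref{pieri} and homogeneity,
the generator of these dilations sends $h\hat\varphi(z)$ to
\[
\Big(\sum_jz_j-d\tbinom n2\Big)\hat\varphi(z)-\sum_jz_jA_j(-z)\hat\varphi(z-h\mathbf e_j).
\]
Apply $\mathcal J_k$, and in the $j$th term of the second sum move the $z_j$ contour to the
right by $h$. No pole is crossed: $za(z)$ is regular for $\operatorname{Re}z<h$, and when
$\beta=1$ the factor $\Delta(z)A_j(-z)=\Delta(z-\mathbf e_j)$ cancels the poles of $\tn$. Now
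\[
\mu(z+h\mathbf e_j)A_j(-z-h\mathbf e_j)=\mu(z)A_j(z),\qquad (z+h)a(z+h)=(z-N+d)a(z),
\]
and $b$ obeys the same recurrence as $a$. The result vanishes because
$\sum_j(z_j-N+d)A_j(z)=\sum_jz_j-d\binom n2$, as one sees by expanding
$\prod_l(1+d/(x-z_l))$ at $x=\infty$.

(ii) \emph{Passage to the tangent space.} Now let $\varphi$ be an invariant test function
on all Hermitian matrices. Put
$\varphi_\epsilon(Y)=\epsilon^{-n\gamma}\varphi((Y-\II)/\epsilon)$. By (i),
$J(\varphi_\epsilon)$ is independent of $\epsilon$ while the support stays in the cone.
As $\epsilon\to0$, the coordinates $\epsilon^{-1}\log r_j(\II+\epsilon H)$ converge
smoothly to $H_{jj}$. Hence
\[
\hat\varphi_\epsilon(hz/\epsilon)\to\tilde\varphi(z):=\int\varphi(H)e^{\sum z_jH_{jj}}dH,
\]
with uniform rapid decay in vertical strips. Translate the two groups to real parts
$\mp h/\epsilon$ and rescale. By Stirling's formula and dominated convergence,
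$J(\varphi_\epsilon)$ is a fixed multiple of $J^\gamma(\varphi)$, where
\[
J^c(\varphi)=\int_{(-1+i\mathbb R)^k\times(1+i\mathbb R)^{n-k}}
\tilde\varphi(z)\,\mu_0(z)\prod_{j\le k}(-z_j)^{-c}\prod_{j>k}z_j^{-c}.
\]
Here $\mu_0=\Delta^\beta$, multiplied when $\beta=1$ by
$\prod\sgn\operatorname{Im}(z_j-z_i)$ over pairs in the same group. By Cauchy's theorem,
each group may be translated as a whole within its half plane.

(iii) \emph{$J^\gamma$ is a function of the signature.} We use the covariance argument
familiar from prehomogeneous vector spaces. For $c<0$ move both groups to the imaginary
axis and symmetrize. Weyl's integration formula shows that $J^c$ is the Fourier transform
of $|\det H|^{-c}$ times a function of the signature of $H$. Therefore
$J^c(\varphi(g\cdot g^\dagger))=\det(gg^\dagger)^{-c}J^c(\varphi)$ for invertible $g$.
Both sides are entire in $c$, and for $c=\gamma$ this is the transformation law of
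Lebesgue measure. Thus $J^\gamma$ is constant on the set $O_l$ of nonsingular matrices
with $l$ negative eigenvalues.

Subtracting these constants leaves an invariant generalized function supported on
$\det H=0$. Suppose it is nonzero, and take a point of maximal rank in its support, which
we may assume to be ${\rm diag}(H_{11},0)$ in block form. Near it use the coordinates
$H_{11}$, $H_{12}$ and the Schur complement $S$. The support lies in $S=0$. Invariance
under $g=\left(\begin{smallmatrix}\II&0\\ *&x\II\end{smallmatrix}\right)$ makes the
remainder independent of $H_{12}$ and homogeneous of degree zero in $S$. This is impossible
for a sum of derivatives of the delta function in $S$.

(iv) \emph{Only $O_k$ contributes.} If $l<k$, choose $\varphi\ge0$ supported in the
nonempty open part of $O_l$ where the $k$ smallest eigenvalues have positive sum. Then
$H_{11}+\dots+H_{kk}$ has a positive lower bound on the support. Sending the first group
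to $-\infty$ gives $J^\gamma(\varphi)=0$. If $l>k$, argue in the same way with the second
group.

Finally, let $X$ be independent of $Y$, with a smooth invariant density $\varphi$
supported near $\II$. Apply the result to the conditional density of
$(N/s)Y^{1/2}XY^{1/2}$ given $Y$, whose transform is $\phi_z(NY/s)\hat\varphi(z)$. Average
over $Y$, using $|\phi_z|\le\phi_{\operatorname{Re}z}$. Then shrink the support of
$\varphi$, using the decay of \eqref{sph}.
\end{proof}

Let $u_j=1/(z-j)$, let $U$ be the span of $u_0,\dots,u_{N-1}$, and put
$\RR=U\oplus\mathbb C[z]$. Write $[p]_+$ for the polynomial part of $p\in\RR$. With
$\nu_0=0$ and $\Lambda_m(z)=m^z\Gamma(m-z)/\Gamma(m)$, define
\begin{gather*}
w(z)=s^{-z}\Lambda_N(z)\frac{\omega_2(z)}{\Gamma(-z)},\qquad
\Phi(z)=(s/2)^{-z/2}\Lambda_{N/2}(z/2)\frac{\omega_1(z)}{\Gamma((1-z)/2)},\\
\varrho(z)=\prod_{k=0}^M(z+\nu_k+1),\qquad
\DD p=\varrho(z)p(z+1)+s(1-z/N)p(z-1).
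\end{gather*}
The operator $\DD$ maps $\RR$ to itself. The recurrence and duplication formulas for the
gamma function give
\begin{equation}\label{rec}
\begin{gathered}
s\big(1-\tfrac{z+1}N\big)w(z+1)=-\varrho(z)w(z),\qquad
s\big(1-\tfrac{z+2}N\big)\Phi(z+2)=-\varrho(z)\Phi(z),\\
\big(1-\tfrac{z+1}N\big)\Phi(z)\Phi(z+1)=K_N\,s^{-1/2}w(z),
\end{gathered}
\end{equation}
with $K_N\ne0$ independent of $s$ and $z$. On $\RR$ introduce the symmetric form
\[
\langle p,q\rangle_\xi=\Big(\int_R-(1-\xi)\int_L\Big)wpq
=\sum_{j=0}^{N-1}\Res_j(wpq)+\xi\int_Lwpq .
\]
By the first relation in \eqref{rec} and a unit shift, which crosses no pole,
\begin{equation}\label{skew}
\langle p,\DD q\rangle_\xi=\Big(\int_R-(1-\xi)\int_L\Big)\varrho w\,
\big(p(z)q(z+1)-p(z+1)q(z)\big).
\end{equation}
In particular $\DD$ is skew.

For $f,g\in\Phi\RR$ and a contour $C$ put
\[
\ell_C(f)=\int_Cf,\qquad \ell'_C(f)=\int_C\tn f,\qquad
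B_C(f,g)=\int_C\!\int_Cf(z)g(y)\,\tn(y-z).
\]
With the convention $(\ell\wedge\ell')(f,g)=\ell(f)\ell'(g)-\ell(g)\ell'(f)$, define
\begin{equation}\label{Om}
\Omega^\circ(f,g)=-(1-\xi)^2B_L(f,g)-B_R(\tn f,\tn g)+(1-\xi)(\ell_L\wedge\ell'_R)(f,g).
\end{equation}
For $0\le j<N$ let $e_j(f)=\Res_jf$ if $j$ is even, and $e_j(f)=\frac2\pi f(j)$ if $j$ is
odd. These functionals vanish on $\Phi\,\mathbb C[z]$. Put $c_j=e_j(\Phi u_j)$ and
$f_j=\Phi u_j/c_j$, so that $e_k(f_j)=\delta_{jk}$.

\begin{lemma}\label{L2}
Let $\varepsilon=\sum e_j\wedge e_k$, summed over $j<k$ with $j$ even and $k$ odd. Then
\begin{equation}\label{Om2}
\Omega^\circ=\varepsilon+\bar\xi B_L-\xi\,\ell_L\wedge\ell'_R,\qquad
\ell'_R=\ell'_L-\sum_{k\ \rm odd}e_k .
\end{equation}
\end{lemma}

\begin{proof}
Move a vertical line $C$ from $L$ to $R$. At odd $k$, $\ell'_C$ jumps by $-e_k$. At even $j$,
$\ell_C$ jumps by $e_j$, and moving one variable at a time shows that $B_C$ jumps by
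$e_j\wedge\ell'_C$. Hence $B_R=B_L+(\ell_R-\ell_L)\wedge\ell'_R+\varepsilon$. The identity
\begin{equation}\label{tan}
\tn(z)\tn(y)\tn(y-z)=\tn(y)-\tn(z)-\tn(y-z)
\end{equation}
gives $B_R(\tn\,\cdot,\tn\,\cdot)=\ell_R\wedge\ell'_R-B_R$. Substitute both into \eqref{Om}.
\end{proof}

\begin{lemma}\label{L3}
With indices $0\le j,k<N$, one has
\[
E_1(s;\xi)=\Pf\Omega^\circ(f_j,f_k),\quad
E_2(s;\xi)=\frac{\det\langle u_j,u_k\rangle_\xi}{\det\langle u_j,u_k\rangle_0},\quad
E_4(s;\xi)=\frac{\Pf\langle u_j,\DD u_k\rangle_\xi}{\Pf\langle u_j,\DD u_k\rangle_0}.
\]
\end{lemma}

\begin{proof}
The functions $u_j\prod_{i<N}(z-i)$ are a basis of the polynomials of degree less than $N$.
For $\beta=2,4$, both $a$ and $b$ equal $\pm1/\prod_{i=0}^{N-d}(z-i)$. For $\beta=2$ apply
Andr\'eief's formula. For $\beta=4$ apply de Bruijn's formula \cite{dB} to \eqref{skew},
noting that $\mu=\Delta(z_1,z_1+1,\dots,z_n,z_n+1)$. For $\beta=1$ we have $b=\pm\tn a$, and
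$\Phi$ is a constant multiple of $a\,\omega_1(s/N)^{-z/2}\prod_{i<N}(z-i)$. By Schur's
identity, $\prod_{i<j}\tn(z_j-z_i)$ is a nonzero constant times $\Pf\tn(z_j-z_i)$, bordered
by ones in odd size. So de Bruijn's formula applies again.

The normalizing factors (for $\beta=1$, the product of the $c_j$) are constant multiples of
$\prod_{j<n}\omega_\beta(dj)(s/N)^{-dj/h}$. By \eqref{sph} and Lemma \ref{L1}, each right hand
side is therefore $\sum_kC'_k(1-\xi)^kp_k(s)$, with $C'_k$ depending only on $\beta,N,k$. Each
equals $1$ at $\xi=0$, since $\Pf\varepsilon(f_j,f_k)=1$. For $M=1$ the $p_k(s)$ have distinct
orders as $s\to0$, so they are linearly independent. Hence $C'_k=1$.
\end{proof}

\section{The $\tau$-function system}

From now on $\langle\cdot,\cdot\rangle=\langle\cdot,\cdot\rangle_{\bar\xi}$, and
\[
\tau=E_2(s;\bar\xi),\qquad \theta=-s\frac d{ds},\qquad
\Omega(p,q)=-\frac{\pi}{2K_N\sqrt s}\,\Omega^\circ(\Phi p,\Phi q).
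\]
The quaternion form is $\langle\cdot,\DD\,\cdot\rangle$. The next lemma shows that the real form
inverts the same operator. Thus $\DD$ plays, in the spectral variable, the part that
differentiation plays for invariant ensembles in the work of Widom \cite{Wi} and of Adler,
Forrester, Nagao and van Moerbeke \cite{AFNM}.

\begin{lemma}\label{L4}
For $p,q\in\RR$ one has $\Omega(\DD p,q)=\langle p,q\rangle$.
\end{lemma}

\begin{proof}
Let $k(z)=(1-z/N)\Phi(z)p(z-1)$ and $f(z)=k(z+2)-k(z)$. By \eqref{rec}, $\Phi\,\DD p=-sf$.
The function $k$ is regular between $L$ and $L+2$, and $\tn k$ is regular between $R$ and
$R+2$. Hence $\ell_L(f)=\ell'_R(f)=0$. In the double integrals only the pole of $\tn(y-z)$ at
$z=y+1$ contributes, with residue $2/\pi$. Since $\tn(y)\tn(y+1)=-1$, \eqref{Om} gives
\[
\Omega^\circ(f,\Phi q)=\frac2\pi\Big(\int_R-(1-\xi)^2\int_L\Big)k(y+1)\Phi(y)q(y).
\]
Now use the last relation in \eqref{rec} and $(1-\xi)^2=1-\bar\xi$.
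\end{proof}

We next introduce the transcendents of the complex product. Since $\tau>0$, there are unique
$\eta\in U$ and $\zeta\in1+U$ with $\langle\eta,u_j\rangle=1$ and $\langle\zeta,u_j\rangle=0$
for all $j$. Put
\[
P=[\DD\eta]_+,\qquad Q=[\DD\zeta]_+,\qquad
\alpha=\langle\eta,\cdot\rangle,\qquad \chi=\langle\zeta,\cdot\rangle .
\]
Let $\Pi$ be the space of polynomials of degree at most $M$, and let $\kappa\in\Pi^*$ take the
coefficient of $z^M$. Then $P\in\Pi$ and $Q$ is monic of degree $M+1$, so
\[
Tp=zp-\alpha(p)-\kappa(p)Q
\]
maps $\Pi$ to itself. The following closed system is a form of the equations of \cite{St,MF}.
We derive it in the variables that we need.

\begin{lemma}\label{L5}
With $\alpha$ and $\chi$ restricted to $\Pi$, one has $\theta\log\tau=\alpha(1)$ and
\begin{equation}\label{nonlin}
\begin{aligned}
\theta P&=-(T+1)P-s\kappa(P)/N,&\qquad \theta\alpha&=\kappa(P)\chi,\\
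\theta Q&=-\chi(1)P-s+s(z-\alpha(1))/N,& \theta\chi&=\chi\circ T.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We have $\theta w=zw$ and $zu_j=ju_j+1$. The formula for $\theta\log\tau$ follows from Lemma
\ref{L3}. For $p\in U$ we have $\alpha(p)=\lim_{z\to\infty}zp$. In particular
$\kappa(P)=\alpha(\eta)$ and $\zeta=1-\alpha(1)/z+O(z^{-2})$. Differentiating the conditions
which define $\eta$ and $\zeta$ gives
\[
(\theta+z)\eta=\kappa(P)\zeta,\qquad \theta\zeta=-\chi(1)\eta .
\]
As $\DD$ is skew, $\chi(Q)=\langle\zeta,\DD\zeta\rangle=0$, and the equations for $\alpha$ and
$\chi$ follow. With $\mathcal Sp=s(1-z/N)p(z-1)$ we have
\begin{equation}\label{comm}
\theta\DD=\DD\theta-\mathcal S,\qquad \DD z=(z+1)\DD-2\mathcal S .
\end{equation}
Apply these to $\eta$ and $\zeta$ and take polynomial parts. For $P$ use also
$[z\DD\eta]_+=zP-\alpha(P)$, which holds because $\langle\eta,\DD\eta\rangle=0$.
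\end{proof}

Modulo $\Pi$, the restriction of $\DD$ to $U$ is given by
\begin{equation}\label{tri}
\DD_0u_j=\varrho(j-1)u_{j-1}+s\big(1-\tfrac{j+1}N\big)u_{j+1}.
\end{equation}
This is invertible because $N$ is even. Hence $\DD U\oplus\Pi=U\oplus\Pi$ and
$\RR=\DD\RR\oplus\Pi$. Let $\lambda_0,\dots,\lambda_M\in\Pi^*$ be a basis of solutions of the
hypergeometric system
\begin{equation}\label{hyp}
2\theta\lambda(p)=\lambda\big((z+\tfrac12)p-\kappa(p)\,\DD1\big),
\end{equation}
and let $W=\det[\lambda_i(z^l)]_{i,l=0}^M$ be their Wronskian. Extend each $\lambda_i$ to $\RR$ by
zero on $\DD\RR$. By \eqref{comm}, $(2\theta+z+\frac12)\DD=\DD(2\theta+z-\frac12)$. It follows that
$2\theta\lambda_i(p)=\lambda_i((z+\frac12)p)$ for all $p\in\RR$.

We regard elements of an exterior algebra as alternating forms, so that
$e^\Omega(p_1,\dots,p_{2m})=\Pf\Omega(p_i,p_j)$. For a linear map $A$ we write
$(A^*F)(p_1,\dots,p_m)=\sum_iF(\dots,Ap_i,\dots)$. For $I\subset\{0,\dots,M\}$ let
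$\lambda_I=\bigwedge_{i\in I}\lambda_i$, and define $\psi_I\in\bigwedge\Pi^*$ by the bordered
Pfaffians
\begin{equation}\label{psi}
\psi_I(p_1,\dots,p_m)=
\frac{(\lambda_I\wedge e^\Omega)(u_0,\dots,u_{N-1},p_1,\dots,p_m)}{\Pf\Omega(u_j,u_k)|_{\xi=0}} .
\end{equation}
Let $\tau^\flat_I$ be the degree zero part of $\psi_I$, and let
$\tau_I^\sharp=\psi_I(1,z,\dots,z^M)/W$.

\begin{prop}\label{P1}
For $s>0$, the forms $\tau^{-1/2}\psi_I$ are a basis of solutions of
\begin{equation}\label{lin}
2\theta\Psi=(T+\tfrac12)^*\Psi+\kappa\wedge\chi\wedge\Psi-\Psi(P,1,\,\cdot\,),
\qquad\Psi\in\textstyle\bigwedge\Pi^* ,
\end{equation}
with determinant $W^{2^M}$. The system splits into even and odd parts, each of size $2^M$.
The three identities \eqref{main} hold.
\end{prop}

\begin{proof}
Let $F$ be $\lambda_I\wedge e^\Omega$ divided by the denominator in \eqref{psi}. Write
$\mathbf u=(u_0,\dots,u_{N-1})$ and $\psi=F(\mathbf u,\cdot)$. This form depends on its arguments
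only modulo $U$. By Lemma \ref{L4},
\begin{equation}\label{ward}
F(\DD p,\,\cdot\,)=\langle p,\cdot\rangle\wedge F .
\end{equation}
Since $2\theta\Phi=z\Phi$, we have $2\theta\Omega=(z+\frac12)^*\Omega$, just as for the
$\lambda_i$. Use $(z+\frac12)u_j=(j+\frac12)u_j+1$. The diagonal terms cancel against the derivative
of the denominator, leaving
\[
2\theta\psi(\mathbf p)=\big((z+\tfrac12)^*\psi\big)(\mathbf p)
+\sum_jF(u_0,\dots,u_{j-1},1,u_{j+1},\dots,u_{N-1},\mathbf p).
\]
Evaluate \eqref{ward} with $p=\eta$ on $(1,\mathbf u,\mathbf p)$. This shows that the last sum equals
\[
\alpha(1)\psi(\mathbf p)-\sum_i\psi(\dots,\alpha(p_i),\dots)-\psi(P,1,\mathbf p).
\]
With $p=\zeta$, \eqref{ward} gives $\psi(Q,\cdot)=\chi\wedge\psi$, and therefore
$\sum_i\psi(\dots,\kappa(p_i)Q,\dots)=(\kappa\wedge\chi\wedge\psi)(\mathbf p)$. As
$zp-\alpha(p)=Tp+\kappa(p)Q$ and $2\theta\log\sqrt\tau=\alpha(1)$, we obtain \eqref{lin}. Every term
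of \eqref{lin} preserves the parity of the degree.

The first identity in \eqref{main} is Lemma \ref{L3}. For the second take $I=\{0,\dots,M\}$ and
$\mathbf z=(1,\dots,z^M)$. The $\lambda_i$ vanish on $\DD U$, so
\[
\det\DD_0\cdot(\lambda_I\wedge e^\Omega)(\mathbf u,\mathbf z)
=(\lambda_I\wedge e^\Omega)(\DD\mathbf u,\mathbf z)=W\Pf\langle u_j,\DD u_k\rangle .
\]
At $\xi=0$ the polynomials lie in the kernel of $\Omega$, so
$\Pf\langle u_j,\DD u_k\rangle_0=\det\DD_0\cdot\Pf\Omega(u_j,u_k)|_{\xi=0}$. Now apply Lemma \ref{L3}.

For the third identity, write $E_1=E_1(s;\xi)>0$. For $p\in\Pi$ let $\tilde p\in p+U$ be
$\Omega$-orthogonal to $U$. Put $Z(p,q)=\Omega(\tilde p,\tilde q)$ and
$\tilde\lambda_i(p)=\lambda_i(\tilde p)$. Wick's rule on $U$ gives a skew matrix $H$ such that
\begin{equation}\label{wick}
\psi_I=E_1\sum_{J\subset I,\ |J|\ \rm even}\sgn(J,I\setminus J)\,\Pf H_J\;
\tilde\lambda_{I\setminus J}\wedge e^Z .
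\end{equation}
In particular $\tau^\flat_I=E_1\Pf H_I$. Insert this and \eqref{wick} into the sum in \eqref{main}.
The terms with a fixed union $I\cup J$ add up to a multiple of $\Pf(H-H)_{I\cup J}$. Only the empty
union survives, so the sum equals $E_1^2\det[\tilde\lambda_i(z^l)]/W$.

Consider the map $p\mapsto\big((\Omega(p,u_k))_k,(\lambda_i(p))_i\big)$ on $U\oplus\Pi$. It is block
triangular in each of the bases $(\mathbf u,\tilde{\mathbf z})$ and $(\DD\mathbf u,\mathbf z)$. Hence
\[
\det\DD_0\cdot\det\Omega(u_j,u_k)\cdot\det[\tilde\lambda_i(z^l)]=W\det\langle u_j,u_k\rangle .
\]
Dividing by the case $\xi=0$ gives $E_1^2\det[\tilde\lambda_i(z^l)]=W\tau$, as required.

Finally, both the summation over $J$ and multiplication by $e^Z$ in \eqref{wick} are unipotent. So the
determinant of the $\tau^{-1/2}\psi_I$ is
$\big(E_1^2\det[\tilde\lambda_i(z^l)]/\tau\big)^{2^M}=W^{2^M}\neq0$.
\end{proof}

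\section{Hard edge scaling}

For $N=\infty$ we replace $\Lambda_m$ by $1$ and $1/N$ by $0$, and we let $j$ run over all
nonnegative integers. We replace $L$ by the contour $\mathcal C$ given by $z=-\delta-|y|+iy$,
$y\in\mathbb R$. The form $\langle\cdot,\cdot\rangle$ is defined by its residue expression and
$\Omega^\circ$ by \eqref{Om2}. For $N\le\infty$ put
\[
\Xi_{jk}=(\Omega^\circ-\varepsilon)(f_j,f_k),\qquad
\mathcal K_{jk}=\Xi_{j+1,k}-\Xi_{j-1,k},
\]
where terms with an index out of range are zero. Choose the values of the $\lambda_i$ on $\Pi$ at
$s=1$ independently of $N$.

\begin{prop}\label{P2}
As $N\to\infty$, the quantities $E_\beta,P,Q,\alpha|_\Pi,\chi|_\Pi$ and $\psi_I$ converge locally
uniformly in $s>0$. Lemma \ref{L5} and Proposition \ref{P1} hold for the limits, with $W$ a constant
multiple of $s^{(M+1)/4+\sum\nu_k/2}$. Moreover $E_1(s;\xi)^2=\det(\II-\mathcal K)$.
\end{prop}

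\begin{proof}
For finite $N$ we may bend $L$ into $\mathcal C$, in both variables at once. During the deformation
$|\operatorname{Re}(y-z)|\le|\operatorname{Im}(y-z)|$ for any two points of the contour, so
$\tn(y-z)$ stays bounded.

We have $\Lambda_m\to1$. The inequality $\Gamma'/\Gamma\le\log$ gives $\Lambda_m(z)\ge1$ for
$0\le z<m$, and $|\Lambda_m(z)|\le(1+x)^x$ for $\operatorname{Re}z=-x\le0$ and $m\ge1$. On
$\mathcal C$, each of the other $M+1\ge2$ gamma factors of $w$ is $\exp(-x\log x+O(x))$. The same
holds for $\Phi$ with $x/2$ in place of $x$. Thus $w$ and $\Phi$ have superexponentially decreasing
majorants on $\mathcal C$, uniformly in $N$. Also $|w'(j)|$ and $|c_j|$ are at least their limiting
values, which by \eqref{rec} grow faster than any exponential. These bounds are locally uniform in
$s$, for $s$ in a sector about the positive axis.

Consequently the matrices $\mathcal K_{jk}$ and $w'(j)^{-1}\int_{\mathcal C}wu_ju_k$ converge
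entrywise. Their $j$th rows are bounded, uniformly in $k$ and $N$, by a rapidly decreasing sequence
in $j$ whose sum tends to zero with $s$. For $\mathcal K$ we use here that the term
$\sum_{k\ \rm odd}e_k$ cancels in the difference of rows, except at $j=0$. By Hadamard's inequality the
Fredholm determinants converge. The inverse of the matrix $\varepsilon(f_j,f_k)$ is
$x\mapsto(x_{j-1}-x_{j+1})_j$, so $E_1^2=\det(\II-\mathcal K)$.

The limit of $\tau$ is analytic, nonnegative and nonincreasing, and it tends to $1$ as $s\to0$. It is
therefore positive. By Cramer's rule the coefficients of $u_j$ in $\eta$ and $\zeta$ converge, and they
are $O(1/|w'(j)|)$. Hence $P,Q,\alpha,\chi$ converge, and Lemma \ref{L5} passes to the limit. The
$\lambda_i$ converge on $\Pi$ by \eqref{hyp}, and Liouville's formula gives $W$.

In the basis $f_j$, the borders in \eqref{psi} are the sequences $x_j=\Omega^\circ(\Phi p,f_j)$ and
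$x_j=\lambda_i(u_j)/c_j$. For each of these, $x_{j+1}-x_{j-1}$ converges with a summable majorant. For
the first this follows from the bounds above. For the second it follows from $\lambda_i(\DD u_j)=0$,
because \eqref{tri} and \eqref{rec} give
\[
\DD_0u_j=\varrho(j-1)c_{j-1}\Big(\frac{u_{j-1}}{c_{j-1}}-\frac{u_{j+1}}{c_{j+1}}\Big)\quad(j\ge1),
\qquad \DD_0u_0=s\big(1-\tfrac1N\big)u_1 .
\]
Since $x_{-1}=x_N=0$, the borders themselves converge boundedly. By the Schur complement formula, each
component of $\psi_I/E_1$ is a Pfaffian of fixed size. Its entries are built from $\Omega(p,q)$,
$\lambda_i(p)$ and the numbers $x^{\mathsf T}(\II-\mathcal K)^{-1}\varepsilon^{-1}x'$, where $x,x'$ are
borders. For small $s$ these converge, by the Neumann series. Continuous dependence of the solutions of
\eqref{lin} on its coefficients then gives convergence for all $s>0$. The remaining assertions,
including the convergence of $E_4$, follow from Proposition \ref{P1}.
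\end{proof}

For one factor the system can be diagonalized. This returns the determinant evaluation of \cite{DF},
together with its extension in \cite{Fo}.

\begin{cor}\label{C1}
Let $M=1$, $\nu_1=a$, $N=\infty$ and $0<\xi\le1$. Put $D_\pm=\det(\II\mp\sqrt{\bar\xi}\,V)$. Then
$\tau=D_+D_-$, and the even part of \eqref{lin} has the solutions
\[
\big(\Psi_0,\ \Psi(1,z)\big)=\tau^{-1/2}D_\pm\,\big(1,\ \mp\sqrt{\bar\xi}\,s^{(a+1)/2}\big),
\]
where $\Psi_0$ is the degree zero part. Furthermore
\[
E_1(s;\xi)=\frac12\Big(1+\frac{\xi}{\sqrt{\bar\xi}}\Big)D_+
+\frac12\Big(1-\frac{\xi}{\sqrt{\bar\xi}}\Big)D_- .
\]
\end{cor}

\begin{proof}
Let $c=(a+1)/2$. On $\mathcal C$ we have $u_j=-\int_0^1x^{j-z-1}dx$. The Bessel series gives
\[
\sum_j\frac{(xy)^j}{w'(j)}=-s^{-c}(xy)^{-a/2}V(x,y),\qquad
\int_{\mathcal C}w(z)(xy)^{-z-1}=s^c(xy)^{a/2}V(x,y).
\]
Comparing expansions in $\bar\xi$, we find
\[
\tau=\det(\II-\bar\xi V^2),\qquad \kappa(P)=-s^{-c}q,\qquad \chi(1)=\bar\xi s^cq,
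\]
where $q=[(\II-\bar\xi V^2)^{-1}V](1,1)$. The coefficient of $z$ in $Q$ is $a+2-\alpha(1)$, so
$\Tr(T+\frac12)=-2c$. With $y=\Psi_0$ and $\tilde y=s^{-c}\Psi(1,z)$, the system becomes
\[
2\theta y=-q\tilde y,\qquad 2\theta\tilde y=-\bar\xi qy .
\]
The elementary trace formula of \cite[Lemma 3]{DF} gives $\theta\log(D_+/D_-)=\sqrt{\bar\xi}\,q$,
and the stated solutions follow.

It remains to fix two constants. Move $\mathcal C$ to the left in $\ell_{\mathcal C}$ and
$B_{\mathcal C}$. The first pole is at $z=-a-1$, so as $s\to0$
\[
E_1=1+\xi\,\ell_{\mathcal C}(f_0)+o(s^c)=1-\frac{\xi s^c}{\Gamma(a+2)}+o(s^c).
\]
Since $\Tr V\sim s^c/\Gamma(a+2)$, the formula for $E_1$ follows.
\end{proof}

\section{Minimality of the system}

Let $N=\infty$ and $\xi=1$. Let $\mathbb F$ be the field generated over $\mathbb C(s)$ by $\tau$ and the
coordinates of $P,Q,\alpha|_\Pi,\chi|_\Pi$. By Lemma \ref{L5} it is a differential field. For $M=1$,
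Corollary \ref{C1} gives $2\theta\log E_1=\alpha(1)+q$ with $q^2\in\mathbb F$. Thus $E_1$ is the
exponential of the integral of a function algebraic over $\mathbb F$, as in \eqref{old1}. We finish by
showing that this is special to one factor.

\begin{prop}\label{P3}
Suppose that $1,\nu_1,\dots,\nu_M$ are linearly independent over $\mathbb Q$.

{\rm(a)} The least order of a homogeneous linear differential equation over $\mathbb F$ satisfied by
$E_1(s;1)$ is $2^M$.

{\rm(b)} If $M\ge2$, then $\theta\log E_1(s;1)$ is transcendental over $\mathbb F$.
\end{prop}

\begin{proof}
Put $z_k=-\nu_k-1$ for $0\le k\le M$, and $s_k=s^{(\nu_k+1)/2}$ for $k\ge1$. Distinct monomials in
$s^{1/2},s_1,\dots,s_M$ are distinct powers of $s$. Closing $\mathcal C$ to the left shows that the
generators of $\mathbb F$ are convergent power series in $s,s_1^2,\dots,s_M^2$. Translating
$\mathcal C$ to the left, as in the proof of Lemma \ref{L2}, gives $E_1$ an asymptotic series in
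$s^{1/2},s_1,\dots,s_M$. It is valid in a sector, so it may be differentiated.

For $k\ge1$ let $\rho_k(f)$ be the sum of the residues of $f$ at $z_k,z_k-2,\dots$. Let $\rho_0(f)$ be
$\frac2\pi$ times the sum of the values of $f$ at all odd integers. Then
\[
\ell_{\mathcal C}=\sum_{k\ge1}\rho_k,\qquad \ell'_R=\sum_{k\ge1}\tn(z_k)\rho_k-\rho_0,\qquad
B_{\mathcal C}\equiv\sum_{1\le k<l}\tn(z_l-z_k)\,\rho_k\wedge\rho_l .
\]
Here $\equiv$ omits terms divisible by some $s_k^2$, which come from the poles of $\tn(y-z)$. Put
$t_k=\tn(z_k)$ for $k\ge1$ and $t_0=-1$. By \eqref{Om2} and \eqref{tan},
\begin{equation}\label{sqfree}
\Omega^\circ\equiv\varepsilon-\sum_{0\le k<l\le M}t_kt_l\,\tn(z_l-z_k)\,\rho_k\wedge\rho_l .
\end{equation}

(a) Proposition \ref{P2} gives an equation of order at most $2^M$. For $S\subset\{1,\dots,M\}$, let $S'$
be whichever of $S$ and $S\cup\{0\}$ has even size. By \eqref{sqfree} and Schur's identity, the term of
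$E_1$ in $\prod_{k\in S}s_k$ is a nonzero multiple of $(\rho_{S'}\wedge e^\varepsilon)(f_0,f_1,\dots)$.
For $k\ge1$, the leading term of $\rho_k(f_j)$ is $s_ks^{j/2}/(z_k-j)$, up to nonzero factors depending on
$k$ alone or on $j$ alone. The lowest power of $s$ therefore comes from assigning $f_0,\dots,f_{|S|-1}$
to the $\rho_k$ with $k\in S$. If $|S|$ is odd, $f_{|S|}$ must then be assigned to $\rho_0$, and
$\rho_0(f_{|S|})\to1$. The resulting coefficient is a nonzero Cauchy determinant.

Now split the series of $E_1$ according to the parities of the exponents of $s_1,\dots,s_M$. We have shown
that all $2^M$ parts are nonzero, so they are linearly independent. An operator over $\mathbb F$ which
annihilates $E_1$ annihilates each part, and so has order at least $2^M$.

(b) Expand the generators of $\mathbb F$ in $s_1,\dots,s_M$, and let $\mathbb K$ be the field generated over
$\mathbb C(s)$ by the coefficients. At order zero, $\alpha=\chi=0$, $Q=\varrho+s$ and $P=P_0$, with
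$\kappa(P_0)=\sum_j1/w'(j)\ne0$. Solve \eqref{nonlin} order by order, for $\chi,\alpha,Q,P$ in turn. This
places $\mathbb K$ in a Liouvillian extension $\mathbb L$ of the Picard--Vessiot field of the first of the
equations
\begin{equation}\label{two}
(\varrho(\theta)+s)f=0,\qquad (\varrho(2\theta-\tfrac12)+s)f=0 .
\end{equation}
The second equation is \eqref{hyp} in scalar form. We may assume that $s^{1/2},s_1\in\mathbb L$.

Both equations are hypergeometric of type $(M+1,0)$. Their exponents at $0$ are $\nu_k+1$ and
$\nu_k/2+1/4$ respectively, so neither is Kummer induced. By \cite[Theorem 3.6]{Ka}, the derived group of
the identity component of each Galois group is semisimple and irreducible. The monodromy at $0$ generates
a dense subgroup of a maximal torus of $PGL_{M+1}$, so this group is $SL_{M+1}$. No nonzero power of that
monodromy has the same eigenvalues in the two adjoint representations, by the independence of the
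$\nu_k$. Goursat's lemma then shows that the joint Galois group contains $SL_{M+1}\times SL_{M+1}$. Since
$SL_{M+1}$ is connected and perfect, it is still contained in the Galois group of \eqref{hyp} over
$\mathbb L$.

Suppose that $\theta\log E_1$ is algebraic over $\mathbb F$. Every $\mathbb K$-derivation of
$\mathbb C((s^{1/2}))$, applied coefficientwise, then annihilates its series. So all its coefficients are
algebraic over $\mathbb K$. By \eqref{lin}, $2\theta\log E_1=\alpha(1)-Z(P,1)$. By \eqref{sqfree}, the term
in $s_1$ is a nonzero multiple of $(\lambda\wedge\lambda')(P_0,1)$, where
$\lambda=s^{-1/4}\rho_0(\Phi\,\cdot)$ and $\lambda'=s^{-1/4}\rho_1(\Phi\,\cdot)$ are independent solutions of
\eqref{hyp}. This function is algebraic over $\mathbb L$, so it is fixed by $SL_{M+1}$.

When $M\ge2$, some element of $SL_{M+1}$ doubles $\lambda\wedge\lambda'$. The function therefore vanishes,
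and so do all its conjugates. The orbit of $\lambda\wedge\lambda'$ spans the second exterior power of the
solution space, so $P_0\wedge1=0$. This contradicts $\kappa(P_0)\ne0$.
\end{proof}

\end{document}
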